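# The complete graph minimizes the number of cycles in every residue class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be sufficiently large. We prove that every graph with no proper $k$-coloring has at least as many cycles of length $r$ modulo $m$ as $K_{k+1}$, for every modulus $m\le k$ and every residue $r$. Among $(k+1)$-critical graphs, $K_{k+1}$ is the unique minimizer. We also prove a sharp counting form of Dean's conjecture: every graph of minimum degree at least $k$ has at least $(k+1)!/(2k)$ cycles of length divisible by $k$, with equality only for $K_{k+1}$. Both results rest on a counting theorem for 2-connected graphs of given minimum degree.

## 1. Introduction

Graphs are finite and simple. Let $c_j(G)$ be the number of $j$-cycles of $G$, and let $N_{m,r}(G)$ be the number of cycles of length $r$ modulo $m$.

**Previous results.** The existence of cycles in a given residue class is well understood.

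- Chen, Ma and Zang [4] showed that $\chi(G)>k$ forces a cycle of length $r$ modulo $k$ for every $r\not\equiv2$.
- Gao, Huo and Ma [7] obtained all residues for non-complete $(k+1)$-critical graphs with $k\ge6$.
- Gao, Huo, Liu and Ma [6] proved Thomassen's conjectures on cycle lengths modulo $k$ under minimum degree $k+1$. Bai, Grzesik, Li and Prorok [1] treated 2-connected graphs of minimum degree $k$.
- Luo, Ma and Zhao [12] proved, for $k\ge6$, Dean's conjecture that $\delta(G)\ge k$ forces a cycle of length divisible by $k$.

Brewster, McGuinness, Moore and Noel [3] asked for the minimum of $N_{k,r}(G)$ over all graphs with $\chi(G)>k$, and conjectured that $K_{k+1}$ attains it when $r=0$. Apart from the trivial case $r=2$, the minimum was known for two residues. Moore and West [13] settled $r=1$. Choi and Sieniawski [5] recently settled $r=0$, after Kim and Picollelli [10] had done so for $k=3$.

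Kim and Picollelli also proved uniqueness for $r=1$. They proved $N_{m,0}(G)\ge N_{m,0}(K_{k+1})$ when $2\le m\le k$, $m\nmid k+1$, and $G$ is $(k+1)$-critical with a vertex of degree $k$.

Choi and Sieniawski asked whether $K_{k+1}$ is extremal for every residue modulo $k$, and whether it is the only extremal critical graph for $r=0$.

**New results.** We answer both questions for all large $k$, and do so for all moduli up to $k$.

**Theorem 1.** *There is $k_0$ such that the following holds for all $k\ge k_0$, all $1\le m\le k$ and all $r$. If $\chi(G)>k$, then*
$$N_{m,r}(G)\ge N_{m,r}(K_{k+1}).$$
*The inequality is strict if $G$ is $(k+1)$-critical and $G\ne K_{k+1}$.*

For length $0$ modulo $k$, the coloring hypothesis is unnecessary. For large $k$, the next theorem contains both the theorem of Choi and Sieniawski and Dean's conjecture.

**Theorem 2.** *For all sufficiently large $k$, every graph $G$ with $\delta(G)\ge k$ has at least $(k+1)!/(2k)$ cycles of length divisible by $k$. Equality holds only for $G=K_{k+1}$.*

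Most of the work goes into the following theorem.

**Theorem 3.** *For every $\eta>0$ the following holds for all sufficiently large $k$, all $1\le m\le k$ and all $r$. Let $G$ be a 2-connected graph with at least $(1+\eta)k$ vertices, all but at most one of which have degree at least $k$.*

*(a) If $G$ is not bipartite, then $N_{m,r}(G)\ge \exp(k^{2/3})\,\bigl(N_{m,r}(K_{k+1})+1\bigr)$.*

*(b) If $G$ is bipartite and the class $r$ modulo $m$ contains an even integer, then $N_{m,r}(G)\ge(2-\eta)N_{m,r}(K_{k+1})$.*

The constant 2 is best possible: take $G=K_{k,k}$ with $m=k$ odd and $r=4$. Some condition on the order is also needed: for even $k$, the graph $K_{k+2}$ minus a perfect matching has fewer cycles of length $3$ modulo $k$ than $K_{k+1}$.

We do not optimize $k_0$, and the two questions of [5] remain open for small $k$.

**Method.** We show that a graph of minimum degree about $k$ contains one of two subgraphs. The first is a *rich* subgraph, which has $k^{2k}$ paths between any two vertices in every feasible residue class. The second is a dense *core* of almost the same minimum degree. In a core, long paths can be closed into cycles of prescribed length, so it suffices to count paths.

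The split into sparse and dense cases is in the spirit of the proof of Komlós's conjecture [9]. The breadth-first search argument goes back to [2, 16], and length adjusters are used in [11]. None of the existence theorems listed above is used.

## 2. Preliminaries

Asymptotic notation refers to $k\to\infty$. We write $|G|$ for the number of vertices of $G$. Put
$$L=\lceil\log^2k\rceil,\qquad h=\lceil k/L^5\rceil,$$
and let $q$ be the least odd integer with $q\ge k^{1/4}$. Note that $k^{O(k/L)}=e^{o(k)}$.

Write $(x)_t=x(x-1)\cdots(x-t+1)$, so that $c_j(K_{k+1})=(k+1)_j/(2j)$ for $j\ge3$. Put $f(t)=(k)_{\min(t,k)}$. Then $f(t)\le f(t+1)\le kf(t)$. Comparing factors gives
$$(k)_t^2\ge(1+t/k)^t(k)_{2t}\qquad(t\le k/2),\tag{1}$$
$$(k-\Delta)_t\ge k^{-\Delta}(k)_t\qquad(t\le k-\Delta),\tag{2}$$
$$(k-\Delta)_t\ge e^{-10\Delta t/k}(k)_t\qquad(t\le0.8k,\ \Delta\le0.1k).\tag{3}$$

We use four published results.

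**Theorem A** (Bondy and Simonovits [2]; Verstraëte [16]). *Let $H$ be a cycle with a chord, and let $(A,B)$ be a partition of $V(H)$ into nonempty sets. Unless $H$ is bipartite with sides $A$ and $B$, it has paths with one end in $A$ and the other in $B$ of every positive length less than $|H|$.*

**Theorem B** (Penev, Thomassé and Trotignon [14]). *If $\delta(G)\ge2\kappa^2$, then $G$ has a $(\kappa+1)$-connected induced subgraph $H$ such that the vertices of $H$ with a neighbor outside $H$ form a proper subset of $V(H)$ of size less than $2\kappa^2$.*

**Theorem C** (Thomas and Wollan [15]). *In a $10t$-connected graph, any $t$ disjoint pairs of vertices can be joined by $t$ disjoint paths.*

**Theorem D** (Jackson [8]). *Let a bipartite graph have sides $A,B$, where $2\le|A|\le d$, $|B|\le2d-2$, and every vertex of $A$ has degree at least $d$. Then some cycle contains all of $A$.*

Let $B$ be a connected bipartite subgraph of $G$ with at least one edge. A *$B$-ear* is a path with distinct ends in $B$ and no inner vertex in $B$. Its *parity* is the parity of the closed walk that it forms with a path of $B$ between its ends. Thus any edge of $B$ is an even ear.

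**Lemma 4.** *If $G$ is 2-connected and not bipartite, then there is an odd $B$-ear.*

*Proof.* Every edge of $G$ lies on an odd cycle: join its ends to an odd cycle by disjoint paths and choose the appropriate arc. Take an odd cycle through an edge of $B$. The vertices of $B$ split it into ears, and one of these is odd. ∎

## 3. Cores

A *core* is a graph $J$ with the following properties:

- $|J|\le kL^{20}$ and $\delta(J)\ge k/L^{20}$;
- $J-W$ is connected whenever $|W|\le\sqrt k$;
- either $J$ is bipartite, or $J-W$ is non-bipartite whenever $|W|\le\sqrt k$.

A connected graph with $n$ vertices and minimum degree $\delta$ has diameter at most $3n/\delta$. So each of the graphs $J-W$ has diameter $k^{o(1)}$.

**Lemma 5.** *A graph with at most $kL^{20}$ vertices and minimum degree $d\ge2k/L^{20}$ contains a core of minimum degree at least $d-k^{2/3}$.*

*Proof.* While some set of at most $2\sqrt k$ vertices disconnects the graph, delete it and keep a smallest component. The order at least halves each time, so there are $O(\log k)$ steps. Then, if deleting at most $\sqrt k$ vertices makes the graph bipartite, delete them. The result is a core, and degrees have dropped by $O(\sqrt k\log k)$. ∎

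**Lemma 6 (closing lemma).** *Let $J$ be a core in a graph $G$. Let $x,y\in V(J)$ be distinct, and let $Z\subseteq V(J)\setminus\{x,y\}$ have size at most $q$. There is a set $R$ with $Z\cup\{x,y\}\subseteq R\subseteq V(J)$ and $|R|\le\sqrt k$ that has the following property.*

*Call $F$ **usable** if it is a nonempty union of at most $k^{1/10}$ disjoint paths of $G-R$, all with their ends in $J$. For every usable $F$, there is an $x$–$y$ path $P$ in $(J\cup F)-Z$ with $P-R=F$ whose length is $|F|+q$ or $|F|+q+1$. If $J$ is not bipartite, both lengths occur.*

*Proof.* We choose the following objects in $J-Z-x-y$, one at a time and pairwise disjoint. Let $R$ consist of $Z$, $x$, $y$ and their vertices. Only $O(q)$ vertices are used in total, so the core properties remain available throughout.

1. *An adjuster:* a vertex $a$ and a path $b_0b_1\dots b_{2q}$ such that $a$ is adjacent to every $b_{2i}$. To find one, take any $a$ and a set $A$ of $\lfloor\delta(J)/3\rfloor$ of its neighbors. There are $k^{2-o(1)}$ edges between $A$ and the other available vertices. This bipartite graph has average degree $k^{1-o(1)}$, so it contains the required path. The adjuster has $a$–$b_0$ paths of lengths $1,3,\dots,2q+1$.

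2. *If $J$ is not bipartite, an odd cycle $O$ of length $k^{o(1)}$, with two marked vertices.* A shortest odd cycle will do, by the diameter bound.

3. *A family of $\lfloor k^{1/10}\rfloor+3$ connected sets of size $k^{o(1)}$, each containing a neighbor of every vertex of $J$.* Every vertex is adjacent to a $k^{-o(1)}$ fraction of the available vertices. So a greedy choice gives $k^{o(1)}$ vertices that meet every neighborhood, and we connect them by shortest paths.

Given $F$, join in sequence $x$, the paths of $F$, the edge $ab_0$, an arc of $O$ between its marked vertices (if $O$ is present), and $y$. Use a different set from item 3 for each link. The resulting path has length between $|F|$ and $|F|+q$. The adjuster lengthens it to $|F|+q$ or $|F|+q+1$. If $O$ is present, its two arcs give both parities. ∎

Suppose that $\delta(J)\ge d+\sqrt k$ and $1\le t\le d$. Building paths greedily in $J-R$ and closing them by Lemma 6 gives two counts.

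**(C1)** If $J$ is not bipartite, then $J-Z$ has at least $(d)_t/2$ paths from $x$ to $y$ of length $t+q$.

**(C2)** If $J$ is bipartite, then $J-Z$ has at least $(d)_t^2$ paths from $x$ to $y$ of length $2t+q'$. Here $q'=q$ if $x,y$ lie on opposite sides, and $q'=q+1$ otherwise.

## 4. A structure theorem

A connected bipartite graph with at least one edge is *rich* if the following holds. For all distinct vertices $x,y$, all $m\le k$, and every integer $\rho$ with the parity of the $x$–$y$ paths, at least $k^{2k}$ paths from $x$ to $y$ have length $\rho$ modulo $2m$.

**Proposition 7.** *Let $k/2\le d\le k$. Every graph of minimum degree at least $d$ contains a rich subgraph or a core of minimum degree at least $d-h$.*

In this section put $\varepsilon=L^{-6}$, $w=kL$ and $M=40L^6$. A graph is *locally sparse* if every nonempty set $S$ of at most $5w$ vertices spans fewer than $\varepsilon k|S|$ edges.

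**Lemma 8.** *A locally sparse graph of average degree at least $1000\varepsilon k$ contains a rich subgraph.*

*Proof.* Pass to a bipartite subgraph with at least half the edges, and then to a suitable block. This gives a 2-connected bipartite graph $B$ with $e(B)\ge200\varepsilon k|B|$. We show that $B$ is rich. Fix distinct $x,y\in V(B)$.

*Step 1: reduction to two levels.* Take a breadth-first search tree of $B$ rooted at $x$. Some two consecutive levels contain a connected subgraph $H$ with $e(H)\ge100\varepsilon k|H|$. Let $W$ be the side of $H$ nearer to $x$. Let $T$ be the minimal subtree containing $W$, and let $z$ be its root. Since $|W|\ge2$, the vertex $z$ has at least two children in $T$.

There are two disjoint paths from $\{x,y\}$ to $T\cup H$, each meeting $T\cup H$ only in its last vertex. We may assume that one ends at $z$. Otherwise, follow the search tree from $z$ towards $x$ until one of the two paths is first met, and reroute that path. Let the other path end at $u$.

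If $u\in V(H)$, put $A=\{u\}$. Otherwise let $A$ be the set of descendants of $u$ in $W$. In both cases $A'=W\setminus A$ is nonempty. Every path of $H$ that starts in $A$ and ends in $A'$ extends, through $T$ and the two fixed paths, to an $x$–$y$ path. The extension is injective and adds a fixed length.

All these $A$–$A'$ paths have the same parity. Fix $m\le k$ and an integer $\rho$ of that parity. It suffices to find $k^{2k}$ of them of length $\rho$ modulo $2m$.

*Step 2: a long chorded cycle survives sampling.* Retain each edge of $H$ independently with probability $1/2$. With probability at least $1/2$, at least half of the edges are retained. Suppose this happens. Then some component of the retained graph has $n$ vertices and at least $50\varepsilon kn$ edges. Local sparsity gives $n>5w$.

Take a depth-first search tree of this component. Every edge joins a vertex to an ancestor. Call the edge *short* if their distance in the tree is less than $w$, and *long* otherwise.

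Partition the edges of the tree into at most $n/w$ subtrees, each with between $w$ and $3w$ edges. (While more than $3w$ edges remain, split off between $w$ and $2w$ of them at a lowest vertex with at least $w$ edges below it.) Add to each subtree the ancestors of its root within distance $w$. The resulting vertex sets have size at most $5w$, and each short edge lies inside one of them. So there are fewer than $5\varepsilon kn$ short edges.

Hence there are more than $n$ long edges, and some vertex is the lower end of two of them. This gives a retained cycle $C$ of length greater than $w$ with a retained chord.

*Step 3: counting.* We claim that $H$ now has an $A$–$A'$ path of length $\rho$ modulo $2m$ whose first or last $\lceil w/2\rceil$ edges are all retained.

- If $V(C)\cap W\subseteq A'$, take a shortest path in $H$ from $A$ to $C$. Continue along $C$ for between $w/2$ and $w$ steps, so that the total length is $\rho$ modulo $2m$. By parity the path ends in $W$, and hence in $A'$.
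- If $V(C)\cap W\subseteq A$, do the same starting from $A'$, and reverse the path.
- Otherwise $V(C)\cap W$ meets both $A$ and $A'$. Then $A\subseteq W$ and $\rho$ is even. Apply Theorem A to the partition $(V(C)\cap A,\,V(C)\setminus A)$. It gives retained $A$–$A'$ paths of every even length in $[w/2,w]$.

For a fixed path, the probability that its first or last $\lceil w/2\rceil$ edges are retained is at most $2^{1-w/2}$. So there are at least $2^{w/2-2}\ge k^{2k}$ paths of the required kind. ∎

**Lemma 9.** *A $100M$-connected graph $H$ containing disjoint bipartite cores $J_1,\dots,J_{3M}$, each of minimum degree at least $\varepsilon k/3$, contains a rich subgraph.*

*Proof.* Mark an edge $x_iy_i$ in each $J_i$. Choose two disjoint copies of $K_{1,3}$ that avoid the ends of the marked edges. Form $H^*$ from $H$ by making each $V(J_i)$ a clique.

Apply Theorem C in $H^*$ minus the two star centers. It gives $3M+3$ disjoint paths that join the stars and the marked edges into a theta graph, with $M$ marked edges on each of its three branches. We may take each of these paths to be induced in $H^*$. Each then has at most two vertices in each $J_i$.

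Every used edge that is not in $H$ has both ends in some $J_i$. Replace these edges one at a time by paths of length $k^{o(1)}$ in the corresponding cores, with interiors avoiding all vertices used so far. We obtain a theta graph in $H$ with $k^{o(1)}$ vertices in each core. One of its three cycles, say $C$, is even, and $C$ contains $2M$ marked edges.

For each of these edges put $Z_i=(V(C)\cap V(J_i))\setminus\{x_i,y_i\}$. Let $B$ be the union of $C$ and the $2M$ graphs $J_i-Z_i$. Each $J_i-Z_i$ is glued to $C$ along a single edge, so $B$ is bipartite and 2-connected.

Given distinct $x,y\in V(B)$, join them to $C$ by disjoint paths in $B$. Complete an $x$–$y$ path along an arc of $C$ with at least $M$ marked edges. For at least $M-2$ of these edges, the path meets $J_i-Z_i$ only in $x_i$ and $y_i$. Fix $M-2$ such edges.

By (C2), for any $1\le t_i\le\varepsilon k/10$, the edge $x_iy_i$ can be replaced by a path of length $2t_i+q$ in at least $(\varepsilon k/10)^{2t_i}$ ways. The sum of the $t_i$ can be any integer in $[2k,3k]$. So each feasible residue modulo $2m$ is attained by at least $(\varepsilon k/10)^{4k}\ge k^{2k}$ paths. ∎

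*Proof of Proposition 7.* Suppose there is no rich subgraph. Apply Theorem B with $\kappa=100M$ to get $H$. Let $U\ne\emptyset$ be the set of vertices of $H$ with no neighbor outside $H$. Then $\delta(H[U])\ge d-2\kappa^2$. If $|U|\le kL^{20}$, Lemma 5 finishes the proof. So assume $|U|>kL^{20}$.

Take a maximal family of disjoint bipartite cores in $H$, each with at most $5w$ vertices and minimum degree at least $\varepsilon k/3$. By Lemma 9 the family has fewer than $3M$ members. So its vertex set $X$ has size at most $600kL^7$.

A set $S$ spanning at least $\varepsilon k|S|$ edges contains a bipartite subgraph of minimum degree at least $\varepsilon k/2$. By Lemma 5 and maximality, $H-X$ is therefore locally sparse. By Lemma 8, its average degree is less than $1000\varepsilon k$. Thus at least half of its vertices have degree less than $2000\varepsilon k\le h/4$ in $H-X$. We can choose $Y\subseteq U\setminus X$ of size $kL^{13}$ whose vertices each have at least $d-h/4$ neighbors in $X$.

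In the bipartite graph between $X$ and $Y$, repeatedly delete a vertex of $X$ of degree less than $k$, or a vertex of $Y$ of degree less than $d-h/2$. Deletions from $X$ remove at most $k|X|$ edges. Each deleted vertex of $Y$ has lost at least $h/4$ of those edges. So at most $4k|X|/h<|Y|$ vertices of $Y$ are deleted. A nonempty graph of minimum degree at least $d-h/2$ remains, and we apply Lemma 5 to it. ∎

## 5. Proof of Theorem 3

We may assume $\eta\le10^{-6}$. Let $v$ be a vertex such that all other vertices have degree at least $k$. "The class" means the class $r$ modulo $m$. Let $\ell$ be its largest member that is at most $k+1$. Then
$$2\le\ell\le k+1<\ell+m,\qquad N_{m,r}(K_{k+1})+1\le k^3f(\ell).$$

We say that we *win* if $N_{m,r}(G)\ge\exp(k^{0.8})f(\ell)$. This implies the conclusion of the theorem. We shall win in every case except the very last, where $G$ is bipartite and we prove (b) directly.

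Call a length $j$ *abundant* if $c_j(G)\ge\exp(k^{0.8})f(j)$. We win if the class has an abundant member $j\ge\ell$. Taking $j=\ell$ or $j=\ell+m$ gives:

**(W)** If $1\le a\le k$ and all lengths in $[a,k+a]$ are abundant, then we win.

By Lemma 4 and the hypotheses, every connected bipartite subgraph with an edge has an ear with the parity of some member of the class. If the subgraph is rich, this ear lies on at least $k^{2k}-1$ cycles in the class, and we win. So assume that $G$ has no rich subgraph.

Call a core *full* if its minimum degree is at least $k-10k/L$.

**Claim 10.** *We win if (i) $m$ is even and $G$ has a bipartite full core, or (ii) $G$ has two disjoint full cores.*

*Proof.* We use (C1) and (C2) with $d'=k-\lceil11k/L\rceil$ in place of $d$. By (1) and (2),
$$(d')_t(d')_{t'}\ge e^{\Omega(k)}k!\qquad\text{for all }t,t'\in[d'-k/2,\,d'].\tag{4}$$

For (i), take an ear of the right parity and apply (C2) to its ends. Some $t\in[d'-k/2,d']$ gives a cycle length in the class, and (4) applies.

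For (ii), join the cores by two disjoint paths, and complete cycles by a path in each core. If neither core is bipartite, use (C1) in both. The sums $t+t'$ in (4) cover at least $k$ consecutive integers, so we win.

Suppose the first core is bipartite. By (i) we may assume that $m$ is odd. Put $u=\lceil k/3\rceil$. In the first core use (C2) with $t=d'-i$, where $0\le i\le2u$. In the second use (C1) with $t=d'-2i'$, or (C2) with $t=d'-i'$, where $0\le i'\le u$. The cycle length is a constant minus $2(i+i')$, so all residues modulo $m$ occur. By (1) and (2), each is attained by at least
$$\tfrac12(d')_{d'-2u}^3\ge e^{-o(k)}(k)_u^3\ge e^{\Omega(k)}k!$$
cycles. ∎

By Proposition 7, the graph $G-v$ has a core $J$ with $\delta(J)\ge k-1-h$. Apply Lemma 6 to the ends of an edge of $J$, with $Z=\emptyset$, to get $R$. Put
$$J_0=J-R,\qquad d=k-2h,$$
so that $\delta(J)\ge d+\sqrt k$ and $\delta(J_0)\ge d$. Each usable $F$ gives a cycle of length $|F|+q+1$ or $|F|+q+2$, and distinct $F$ give distinct cycles.

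If $J$ is not bipartite, we can always take the length $|F|+q+1$. Since $f(t+q+1)\le k^{q+1}f(t)$, statement (W) shows that it then suffices to prove:

**(P)** For some $a\le k/2$ and every integer $t\in[a,k+a]$, there are at least $\exp(k^{0.9})f(t)$ usable forests with $t$ vertices.

### Case 1: $J$ is not bipartite and $|J|\ge(1+\eta/2)k$

Fix a constant $\theta>0$, sufficiently small in terms of $\eta$. In this case all neighborhoods are taken in $J_0$. For $S\subseteq V(J_0)$, let $I(S)$ be the set of vertices of $S$ with at most $\theta k$ neighbors outside $S$. Call $S$ a *trap* if $|S|\le(1+\theta)k$ and $|I(S)|\ge(1-3\theta)k$.

**Suppose there is a trap $S$.** Put $I=I(S)$. Each vertex of $I$ has at most $5\theta k$ neighbors outside $I$. So the set $B$ of vertices outside $I$ with at least $\sqrt\theta\,k$ neighbors in $I$ has size at most $6\sqrt\theta\,k$. The graphs $J_0[I]$ and $J_0-I-B$ are disjoint and nonempty, and both have minimum degree at least $(1-8\sqrt\theta)k$.

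For $k/4\le t\le5k/4$, choose a path with $\lfloor t/2\rfloor$ vertices in the first graph and one with $\lceil t/2\rceil$ vertices in the second. By (3), there are at least $e^{-O(\sqrt\theta k)}(k)_{\lfloor t/2\rfloor}^2$ choices. By (1), we have $(k)_{\lfloor t/2\rfloor}^2\ge e^{c_0k}f(t)$ for an absolute constant $c_0>0$. Since $\theta$ is small, (P) follows.

**Suppose there is no trap.** Fix a constant $0<\alpha\le\theta/3$, and put $s=\lceil\alpha k\rceil$ and $g=\lceil\theta^2s/20\rceil$. Starting at a fixed vertex, grow a random path $Q$ with $s$ vertices by moving each time to a uniformly random unvisited neighbor.

Fix $S$ with $|S|\le(1+\theta)k$. Whatever the history, one of the next two vertices lies outside $S$ with probability at least $\theta^2/6$. To see this, note that fewer than $\theta k/2$ vertices have been visited, and consider two possibilities.

- If the current vertex has more than $\theta k$ neighbors outside $S$, the next vertex is outside $S$ with probability at least $\theta/3$.
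- Otherwise the current vertex has at most $(1+2\theta)k$ neighbors. Since $S$ is not a trap, at least $\theta k$ of them are unvisited vertices of $S\setminus I(S)$. With probability at least $\theta/2$ we move to one of these, and then the first possibility applies.

By the Chernoff bound, $Q$ has at least $g$ vertices outside $S$ with probability $1-e^{-\Omega(k)}$. Take a union bound over the neighborhoods of size at most $(1+\theta)k$. With probability at least $1/2$,
$$|N(u)\cup V(Q)|\ge d+g\qquad\text{for every }u\in V(J_0),\tag{5}$$
since (5) is automatic for larger neighborhoods.

Each outcome has probability at most $1/(d)_{s-1}$. So at least $(d)_{s-1}/2$ paths $Q$ satisfy (5). By (5), a path with $i$ vertices that begins with such a $Q$ can be extended in at least $d+g-i$ ways. For $2s\le t\le k+g/2$, the number of directed paths with $t$ vertices is therefore at least
$$\tfrac12(d)_{s-1}(d+g-s)_{t-s}\ \ge\ e^{-o(k)}\Bigl(1+\frac g{2k}\Bigr)^{s}f(t)\ \ge\ e^{\Omega(k)}f(t).$$

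Put $c=\theta^3/120$, and use this bound with $\alpha=\theta/3$ and with $\alpha=c/3$. The two ranges of $t$ cover $[ck,k+ck]$, which proves (P).

### Case 2: $J$ is not bipartite and $|J|<(1+\eta/2)k$

Let $B$ be the set of vertices outside $J$ with at least $k/L$ neighbors in $J$. If $|B|\le k/L$, then $G-V(J)-B-v$ is nonempty and has minimum degree at least $k-2k/L-1$. It contains a second full core by Proposition 7, and we win by Claim 10. So assume $|B|>k/L$.

Put $a=\lfloor k/(2L^4)\rfloor$, let $t\in[a,k+a]$, and put $i=\lceil t/L^4\rceil$. We build directed paths with positions $1,\dots,t$ in three steps.

1. Choose an ordered list of $i$ disjoint directed paths $uzu'$ with $z\in B$ and $u,u'\in V(J_0)$. There are at least $(k/(2L))^{3i}$ choices.
2. Place their middle vertices, in order, at positions that are multiples of 5 and at most $t/2$. There are $\binom{\lfloor t/10\rfloor}{i}\ge(L^4/20)^i$ choices.
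3. Fill the other $t-3i$ positions from left to right with unused vertices of $J_0$.

After $s$ positions have been filled in step 3, there are normally at least $d-2i-s$ choices for the next. The exceptions are the $i$ positions immediately before the paths from step 1, where a second adjacency is required. At those positions $d-2i-s\ge k/3$, and the extra condition excludes at most $|J_0|-d\le\eta k$ vertices. So each exception costs a factor of at most 2.

The number of directed paths is thus at least
$$(k^3L/320)^i\,(d-2i)_{t-3i}.$$
We compare this with $f(t)\le k^{3i}(k-3i)_{\min(t,k)-3i}$.

- If $t\ge k/2$, then $i\ge2h$ and $t\le d+i$. Hence $(d-2i)_{t-3i}\ge(k-3i)_{\min(t,k)-3i}$.
- If $t<k/2$, the ratio of these two falling factorials is at least $(1-4h/k)^t\ge e^{-i}$.

In both cases there are at least $2^if(t)$ usable paths. Since $i\ge k/(3L^8)$, this proves (P).

### Case 3: $J$ is bipartite

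Let $X,Y$ be the sides of $J$. By Claim 10 we may assume that $m$ is odd.

By (1) and (3), for $160h\le t\le k/2$ we have
$$(d)_t^2\ge\exp\Bigl(\frac{t^2}{2k}-\frac{40ht}k\Bigr)f(2t)\ge\exp(k^{0.9})f(2t).$$
For $k/2<t\le d$ we have $(d)_t^2\ge e^{\Omega(k)}k!$. So (C2) shows that every even length in $[400h,2d]$ is abundant.

If there is an odd $J$-ear of length at most 6, then (C2), applied to its ends, shows the same for odd lengths, and we win by (W). So assume there is no such ear.

Let $j$ be the least even member of the class with $j\ge\max(\ell,400h)$. One of $\ell$ and $\ell+m$ is even, and that number is at most $2k$. Hence one of the following holds:

- $j\le2k$;
- $\ell$ is even, $\ell<400h$, and $j=\ell+2m<2k+400h$.

If $j\le2d$, we win. So assume $j>2d$. It is enough to find $k^{1.5k}$ cycles of length $j$.

Let $Y'\supseteq Y$ be the set of vertices of $G-X$ with at least $k/L$ neighbors in $X$. A *detour* is a path $yzy'$ with $y,y'\in Y'$ and $z\notin X\cup Y'$. Call $X$ *extendable* if $|X|\ge k+k/L$, or if there are at least $k/L^2$ disjoint detours. Define extendability of $Y$ symmetrically.

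#### Case 3a: both sides are extendable

We first construct a *seed for $X$*. This is a family of at most $hL^2$ disjoint paths in $G-R$, each of length 0 or 4 and with its ends in $X$. Along each path the vertices alternate between type $X$ and type $Y$, starting with type $X$. Vertices of $J$ must have the type of their side. We require that the set $A_X$ of type $X$ vertices satisfy
$$|N_{J_0}(y)\cup A_X|\ge d+hL/5\qquad\text{for all }y\in Y\setminus R.\tag{6}$$

A seed can be chosen to avoid any given set of at most $5hL^2$ vertices, as follows.

- Suppose $|X|\ge k+k/L$. Take a random set of $hL^2$ available vertices of $X$. A vertex $y$ of degree at least $k+k/(2L)$ in $J_0$ satisfies (6) automatically. Any other $y$ is nonadjacent to at least a $1/(3L)$ fraction of the available vertices. The Chernoff bound and a union bound give (6).
- Otherwise take $hL$ disjoint available detours, and greedily extend both ends of each into $X$. Their middle vertices have type $X$ and lie outside $J$, which gives (6).

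Choose disjoint seeds for $X$ and for $Y$. While more than $k^{1/20}$ of the paths have ends in $X$, pick one end of each. Each of these ends has at least $k/2$ unused neighbors in $Y\setminus R$. Since $|Y|\le kL^{20}$, two of them share an unused neighbor, through which we join their paths. Do the same for the paths with ends in $Y$.

The result is a union $Q$ of at most $2k^{1/20}$ disjoint paths, with $|Q|=O(hL^2)=o(k)$. The graph $J\cup Q$ is bipartite, and $Q$ has at most $|Q|/2+k^{1/20}$ vertices of each type. By (6) and its counterpart for $Y$,
$$\delta(J_0-V(Q))\ge d+hL/5-|Q|/2-k^{1/20}\ge k+200h-|Q|/2.$$

Choose $t$ with $2t+|Q|\in\{j-q-2,\,j-q-1\}$. Then $t=(1-o(1))k$ and $t\le\delta(J_0-V(Q))$. So $J_0-V(Q)$ has at least $(t!)^2\ge k^{1.5k}$ paths with $2t$ vertices. Each forms a usable forest together with $Q$. The resulting cycle lies in $J\cup Q$, so it is even and has length exactly $j$. We win.

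#### Case 3b: one side, say $X$, is not extendable

Then $|X|<k+k/L$. Take a maximal family of disjoint detours, and let $Z$ be its vertex set, so $|Z|<3k/L^2$. Put $U=V(G)\setminus(X\cup Y'\cup Z)$.

Each vertex of $U$ has fewer than $k/L$ neighbors in $X$ and at most one in $Y'\setminus Z$. If $U\setminus\{v\}$ is nonempty, it induces a graph of minimum degree at least $k-2k/L$. This gives a second full core, and we win. So assume $U\subseteq\{v\}$.

The $X$–$Y'$ edges and the chosen detours form a connected bipartite graph $B\supseteq J$ that contains every vertex except possibly $v$. If $G$ is not bipartite, Lemma 4 gives an odd $B$-ear, necessarily of length at most 2. Its ends can be joined to $J$ by disjoint paths in $B$ of length at most 2. This gives an odd $J$-ear of length at most 6, which we have excluded.

Hence $G$ is bipartite. Let its sides be $X^*\supseteq X$ and $Y^*$. Since $X^*\subseteq X\cup Z\cup\{v\}$, we have $|X^*|\le k+2k/L$. So a vertex of $Y^*$ of degree at least $k$ misses at most $2k/L$ vertices of $X^*$. Any two such vertices have at least $k-2k/L$ common neighbors.

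**Suppose $j\le2k$.** There is a set $A\subseteq Y^*$ of $k$ vertices of degree at least $k$. This is clear unless $v\in Y^*$ has degree less than $k$. In that event some vertex of $X^*$ is nonadjacent to $v$, and we take $k$ of its neighbors.

Put $s=\lceil0.9k\rceil$. Choose a cyclic sequence of $s$ vertices of $A$, and then distinct common neighbors of consecutive ones. This gives $k^{(1.8-o(1))k}$ cycles $C_1$ of length $2s$.

For each $C_1$, take $j/2-s$ further vertices of $A$. Each has at least $k-s$ neighbors in $X^*\setminus V(C_1)$, a set of size at most $2(k-s)-2$. Theorem D gives a cycle $C_2$ of length $j-2s$ disjoint from $C_1$.

Orient both cycles, and write $y^+$ for the successor of $y$. For uniformly random $y_1\in A\cap V(C_1)$ and $y_2\in A\cap V(C_2)$, both $y_1y_2^+$ and $y_2y_1^+$ are edges with probability $1-o(1)$. These two edges merge $C_1$ and $C_2$ into a $j$-cycle. The cycle $C_1$ is recovered by closing a segment with $2s$ vertices, so each $j$-cycle arises from at most $j$ cycles $C_1$. We obtain more than $k^{1.5k}$ cycles of length $j$, and we win.

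**Suppose $j>2k$.** Then $\ell=2s<400h$ and $m>\ell$. If $\ell=2$, then $N_{m,r}(K_{k+1})=0$ and (b) is trivial. Otherwise $N_{m,r}(K_{k+1})=(k+1)_\ell/(2\ell)$.

In $G-v$, greedily choose a path $y_1x_1y_2\dots x_{s-1}y_s$ with $y_1\in Y^*$. Close it through one of the $(1-o(1))k$ unused common neighbors of $y_1$ and $y_s$. Since $s=o(k)$, the number of sequences obtained is at least
$$(1-o(1))(k-1)_s^2=(1-o(1))(k+1)_s^2\ge(1-o(1))(k+1)_\ell.$$
Each $\ell$-cycle is counted at most $\ell$ times. Thus $c_\ell(G)\ge(2-o(1))N_{m,r}(K_{k+1})$, which is (b).

This completes the proof of Theorem 3. ∎

## 6. Proofs of Theorems 1 and 2

From now on $\eta=10^{-6}$. It remains to deal with graphs on fewer than $(1+\eta)k$ vertices. We start with a standard switching argument.

**Lemma 11.** *Let $F$ have $j$ vertices, and let its complement have maximum degree at most $b$, where $1\le b\le j/100$. Then $F$ contains at least a fraction $e^{-2b}/2$ of the Hamilton cycles of the complete graph on $V(F)$.*

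*Proof.* Let $a_i$ count the Hamilton cycles of the complete graph that use exactly $i$ non-edges of $F$. The average value of $i$ is at most $bj/(j-1)\le1.5b$. So at least half of the cycles have $i\le3b$.

Take a cycle with $1\le i\le3b$, orient it, and choose a non-edge $uu^+$ on it. There are at least $j-3-i-2b\ge j/2$ vertices $z\notin\{u^-,u,u^+\}$ for which $zz^+$, $uz$ and $u^+z^+$ are all edges of $F$. Replacing $uu^+,zz^+$ by $uz,u^+z^+$ gives a Hamilton cycle with $i-1$ non-edges.

Given the new cycle, the switch can be reversed in at most $bj$ ways, two for each non-edge of $F$. Hence $a_i\le(2b/i)a_{i-1}$, and so $\sum_{i\le3b}a_i\le e^{2b}a_0$. ∎

**Lemma 12.** *Let $F$ have $n=k+1+p$ vertices, where $1\le p\le\eta k$, and let $\delta(F)\ge k-1$. Then for $k\le j\le n$,*
$$c_j(F)\ge1000\,c_{\min(j,k+1)}(K_{k+1}).$$

*Proof.* Apply Lemma 11 with $b=2p$ to every set of $j$ vertices. This gives $c_j(F)\ge e^{-5p}(n)_j/(2j)$. For $j\in\{k,k+1\}$,
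$$\frac{(n)_j}{(k+1)_j}=\prod_{i=1}^p\frac{k+1+i}{k+1-j+i}\ge(3\eta)^{-p}\ge2000\,e^{5p}.$$
For larger $j$, use $(n)_j\ge(n)_{k+1}$ and $j\le2(k+1)$. ∎

### Proof of Theorem 1

Every graph with $\chi>k$ has a $(k+1)$-critical subgraph. So it suffices to prove strict inequality for a $(k+1)$-critical graph $G\ne K_{k+1}$. Such a graph is 2-connected and non-bipartite, and $\delta(G)\ge k$. By Theorem 3 we may assume $n=|G|=k+1+p$ with $1\le p\le\eta k$.

In fact $p\ge2$. If $p=1$, the complement of $G$ is a matching. The equality $\chi(G)=k+1$ forces this matching to be a single edge, and then $G$ properly contains $K_{k+1}$.

Define $\ell$ as in Section 5. If $\ell\le3$, then $k+1<\ell+m\le n$. Lemma 12 gives at least $500\,k!$ cycles of length $\ell+m$, while $N_{m,r}(K_{k+1})\le\binom{k+1}3$. So assume $\ell\ge4$.

We use generalized Kempe chains, as in [13]. Let $4\le j\le k+1$, let $xy$ be an edge, and take a proper $k$-coloring of $G-xy$. Since $G$ is not $k$-colorable, all $k$ colors appear, and $x,y$ have the same color, say $0$. Hence at most $p$ of the other color classes have more than one vertex.

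Take distinct nonzero colors $a_1,\dots,a_{j-2}$, and let $\sigma$ be the cyclic permutation $(0\ a_1\ \cdots\ a_{j-2})$. There is an $x$–$y$ path whose colors follow $\sigma$. Otherwise we could apply $\sigma$ to the colors of all vertices reachable from $x$ by such paths, and obtain a proper $k$-coloring of $G$.

If some $a_i$ has a singleton color class, this path has length exactly $j-1$. Different sequences give different paths. So $xy$ lies on at least $\bigl(1-(p/(k-1))^2\bigr)(k-1)_{j-2}$ cycles of length $j$. Summing over the at least $nk/2$ edges gives
$$c_j(G)\ \ge\ \frac n{k+1}\Bigl(1-\frac{p^2}{(k-1)^2}\Bigr)c_j(K_{k+1})\ \ge\ \Bigl(1+\frac1k\Bigr)c_j(K_{k+1}).$$

This proves strict inequality unless the class contains 3. In that case $m\le\ell-3$, and $\ell+m>k+1$ gives $\ell>k/2$. The surplus $c_\ell(K_{k+1})/k$ then exceeds $c_3(K_{k+1})$, so the inequality is again strict. ∎

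### Proof of Theorem 2

Put $N=(k+1)!/(2k)=c_k(K_{k+1})=N_{k,0}(K_{k+1})$. It suffices to show that a connected graph $G\ne K_{k+1}$ with $\delta(G)\ge k$ has $N_{k,0}(G)>N$. If $G$ is 2-connected, this follows from Theorem 3 or Lemma 12, according to its order.

Otherwise $G$ has at least two end-blocks. It suffices to show that each end-block $B$ has $N_{k,0}(B)>N/2$. The block $B$ is 2-connected, and all its vertices except its cutvertex $v$ have degree at least $k$ in $B$.

- If $|B|=k+1$, then $B$ is complete.
- If $|B|\ge(1+\eta)k$, apply Theorem 3.
- If $k+3\le|B|<(1+\eta)k$, apply Lemma 12 to $B-v$.

Finally, let $|B|=k+2$. Then $B-v$ is $K_{k+1}$ minus a matching with $\mu$ edges, and $v$ is adjacent to all $2\mu$ matched vertices. Each edge of $K_{k+1}$ lies on a fraction $2/(k+1)$ of its $k$-cycles. So if $\mu\le k/5$, then $c_k(B-v)\ge3N/5$.

If $\mu>k/5$, there are $\Omega(k^2)$ pairs $a,b$ of neighbors of $v$. For each pair, Lemma 11 applied to all sets of $k-3$ vertices gives $\Omega((k-2)!)$ cycles of length $k-3$ in $B-v-a-b$. Each can be opened at $k-5$ or more of its edges and joined to $a$ and $b$. This gives $\Omega((k-1)!)$ cycles of length $k$ through the path $avb$. Hence $c_k(B)=\Omega((k+1)!)$, which exceeds $N$. ∎

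## References

1. Y. Bai, A. Grzesik, B. Li and M. Prorok, Cycle lengths in graphs of given minimum degree, *J. Combin. Theory Ser. B* 180 (2026), 111–150.
2. J. A. Bondy and M. Simonovits, Cycles of even length in graphs, *J. Combin. Theory Ser. B* 16 (1974), 97–105.
3. R. C. Brewster, S. McGuinness, B. Moore and J. A. Noel, A dichotomy theorem for circular colouring reconfiguration, *Theoret. Comput. Sci.* 639 (2016), 1–13.
4. Z. Chen, J. Ma and W. Zang, Coloring digraphs with forbidden cycles, *J. Combin. Theory Ser. B* 115 (2015), 210–223.
5. I. Choi and K. Sieniawski, The minimum number of cycles of length 0 modulo $k$ in graphs with no proper $k$-coloring, arXiv:2611.13580.
6. J. Gao, Q. Huo, C.-H. Liu and J. Ma, A unified proof of conjectures on cycle lengths in graphs, *Int. Math. Res. Not.* (2022), 7615–7653.
7. J. Gao, Q. Huo and J. Ma, A strengthening on odd cycles in graphs of given chromatic number, *SIAM J. Discrete Math.* 35 (2021); arXiv:2012.10624.
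8. B. Jackson, Cycles in bipartite graphs, *J. Combin. Theory Ser. B* 30 (1981), 332–342.
9. J. Kim, H. Liu, M. Sharifzadeh and K. Staden, Proof of Komlós's conjecture on Hamiltonian subsets, *Proc. London Math. Soc.* 115 (2017); arXiv:1701.06784.
10. S. Kim and M. E. Picollelli, 4-chromatic graphs have at least four cycles of length 0 mod 3, *Electron. J. Combin.* 31(2) (2024), P2.58.
11. H. Liu and R. Montgomery, A solution to Erdős and Hajnal's odd cycle problem, *J. Amer. Math. Soc.* 36 (2023); arXiv:2010.15802.
12. Y. Luo, J. Ma and Z. Zhao, Dean's conjecture and cycles modulo $k$, arXiv:2601.13552.
13. B. Moore and D. B. West, Cycles in color-critical graphs, *Electron. J. Combin.* 28(4) (2021), P4.35.
14. I. Penev, S. Thomassé and N. Trotignon, Isolating highly connected induced subgraphs, *SIAM J. Discrete Math.* 30 (2016); arXiv:1406.1671.
15. R. Thomas and P. Wollan, An improved linear edge bound for graph linkages, *European J. Combin.* 26 (2005), 309–324.
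16. J. Verstraëte, On arithmetic progressions of cycle lengths in graphs, *Combin. Probab. Comput.* 9 (2000), 369–373.
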